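\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{const}[thm]{Construction}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\colim}{\mathop{\mathrm{colim}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\sta}{\mathrm{sta}}
\newcommand{\Sta}{\mathrm{Sta}}

\begin{document}
\title[On Chow groups of standard subdivisions]
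{On Chow groups of standard subdivisions:\\ A piecewise linear contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem on toric Chow groups that underlies Park's
construction of logarithmic cohomology theories.
We resolve the Chow groups by piecewise polynomial functions and contract every
term of the resolution with one explicit formula.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{ParkI}, Park constructed a functor that turns a cohomology theory of
schemes into one of fs log schemes. He used it to represent K-theory in
logarithmic motivic homotopy theory and to obtain a logarithmic cyclotomic trace.
His proofs depend on one computation, which occupies the whole of \cite{ParkII}:

\begin{thm}[{\cite[Theorem 1.1]{ParkII}}]
\label{log}
Let $q,r\geq 0$ be integers. Then $L_{C\partial}\CH^q(\square_\C^r)$ is
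quasi-isomorphic to $\CH^q(\C)$.
\end{thm}

Our aim is a short proof of this theorem.
The complex $L_{C\partial}\CH^q(\square_\C^r)$ is written out in toric terms in
\cite[Remark 7.8]{ParkI}. That description is the starting point of
\cite{ParkII}, and it is ours too. We recall it in the next three definitions.
We use no other result of either paper, and no log geometry.

\begin{df}
\label{standard}
For integers $0\leq r\leq n$, a subdivision $\Sigma$ of the fan $(\P^1)^n$ is
\emph{$r$-standard} if it is smooth and has the following two properties.
\begin{enumerate}
\item[(i)] If $1\leq i\leq r$, then no ray of $\Sigma$ except $e_i$ has positive
$i$th coordinate.
\item[(ii)] The cone $\Cone(e_{r+1},\ldots,e_n)$ belongs to $\Sigma$.
\end{enumerate}
These fans form a category $\Sta_{n,r}$, with one morphism $\Sigma'\to\Sigma$
whenever $\Sigma'$ refines $\Sigma$.
\end{df}

\begin{df}
Let $\Sigma\in\Sta_{n,r}$ and $r<i\leq n$. Forgetting the $i$th coordinate
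produces two objects of $\Sta_{n-1,r}$. The fan $D_{i,0}(\Sigma)$ consists of the
images of the cones that contain $e_i$, and the fan $D_{i,1}(\Sigma)$ consists of
the images of the cones on which the $i$th coordinate vanishes.
There are closed immersions of complex toric varieties
\[
\delta_{i,\epsilon}\colon D_{i,\epsilon}(\Sigma)_\C\to\Sigma_\C
\qquad(\epsilon=0,1).
\]
Here $\delta_{i,0}$ is the inclusion of the invariant divisor attached to $e_i$,
and $\delta_{i,1}$ is the toric morphism given by the inclusion of the $i$th
coordinate hyperplane.
\end{df}

\begin{df}
Put
\[
\CH_\sta^q(n,r):=\colim_{\Sigma\in\Sta_{n,r}^\op}\CH^q(\Sigma_\C).
\]
Pulling back along $\delta_{i,\epsilon}$ gives
$\delta_{i,\epsilon}^*\colon\CH_\sta^q(n,r)\to\CH_\sta^q(n-1,r)$, and we put
\[
\CH_\sta^{q,\flat}(n,r):=\bigcap_{i=r+1}^n\ker\delta_{i,0}^*,
\qquad
\delta^*:=\sum_{i=r+1}^n(-1)^{i-r}\delta_{i,1}^*.
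\]
\end{df}

In this notation, Theorem \ref{log} reads as follows.

\begin{thm}[{\cite[Theorem 1.6]{ParkII}}]
\label{main}
Let $q,r\geq 0$ be integers, and place $\CH_\sta^{q,\flat}(n,r)$ in degree $n-r$.
Then
\[
\cdots\xrightarrow{\delta^*}\CH_\sta^{q,\flat}(r+1,r)
\xrightarrow{\delta^*}\CH_\sta^{q,\flat}(r,r)\to 0
\]
is quasi-isomorphic to $\CH^q(\C)$, that is, to $\Z$ if $q=0$ and to $0$ if $q>0$.
\end{thm}

Only the case $q>0$ requires work. After two lemmas on fans in \S\ref{fans},
the argument has three parts.

Part I. \emph{The resolution.}
Let $J^*$ be the ideal of piecewise polynomial functions that vanish on the
positive orthant, and let $M$ be the lattice of linear functions.
In \S\ref{resolution}, we observe that the Koszul complex with terms
$J^{q-j}\otimes\wedge^jM$ resolves $\CH^q$, compatibly with the maps
$\delta_{i,\epsilon}^*$.

Part II. \emph{The homotopy.}
In \S\ref{homotopy}, we push $\R^n$ into the positive orthant by raising each
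negative coordinate at unit speed until it reaches $0$:
\[
\varphi(a_1,\ldots,a_n,t):=
\bigl(\max(a_i,\min(a_i+t,0))\bigr)_{1\leq i\leq n}.
\]
For $f\in J^*$, the function $f\circ\varphi$ equals $f$ at $t=0$ and vanishes for
$t\gg 0$. Nonnegative coordinates never move. For this reason, $\varphi$ is
compatible with the conditions (i) and (ii) and with the maps
$\delta_{i,\epsilon}^*$.

Part III. \emph{Conclusion.}
In \S\ref{conclusion}, the operator $f\mapsto f\circ\varphi$ contracts each term
of the resolution, and the theorem follows.

\medskip

The external inputs are toric resolution of singularities, Danilov's presentation
of the Chow ring, and Reisner's theorem for spheres.
The link between piecewise polynomials, Stanley--Reisner rings, and Chow rings is
well known \cite{Billera,Brion,Payne}, and so is the use of the Koszul complex in
toric cohomology, see e.g.\ \cite{Franz}.

The plan of resolving Chow groups and contracting each term by an extra degeneracy
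comes from \cite[\S 5]{ParkII}. There it is carried out with a different
resolution and only for a special family of iterated barycentric subdivisions,
whose maximal cones must first be suitably ordered. General fans are then reached
by an induction over blow-ups. That induction uses a homotopy on products of
divisors \cite[\S 6.3]{ParkII}, which is the closest relative of our operator.
What we add is the map $\varphi$ and the observation that it acts on the terms of
the Koszul resolution for all standard subdivisions at once. This removes the
special fans, the orderings, and the induction.

Recently, adapting ideas of Chen \cite{Chen}, Park \cite{ParkMS} proved the
analogue of Theorem \ref{log} for every motivic spectrum without using
Theorem \ref{log}. That result is far more general than the one treated here.
Its proof handles $r=0$ by means of power maps, and it passes from $r-1$ to $r$ by
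Zariski descent for spectra and a nilpotence property of the torus action.
Both steps rest on toric weak factorization and blow-up squares.
The proof below is uniform in $r$, takes place in abelian groups, and needs no
factorization theorem, blow-up formula, or descent.

\subsection*{Notation and convention}

Our references for toric varieties are \cite{CLS}, \cite{Danilov}, and
\cite{Fulton}. Fans are finite and rational, cones are subsets of $\R^n$, and a
ray is identified with its primitive lattice point.
The integer $r\geq 0$ is fixed from now on, and $n\geq r$.

\medskip

\begin{tabular}{l|l}
$e_1,\ldots,e_n$ & standard basis of $\Z^n$\\
$x_1,\ldots,x_n$ & coordinate functions on $\R^n$\\
$M_n$ & lattice $\Z x_1\oplus\cdots\oplus\Z x_n$\\
$\eta_n$ & positive orthant $\Cone(e_1,\ldots,e_n)$\\
$(\P^1)^n$ & fan formed by the orthants of $\R^n$ and their faces\\
$V(v)$ & invariant divisor on $\Sigma_\C$ attached to a ray $v$ of $\Sigma$\\
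$\CH^*(\Sigma)$ & Chow ring of $\Sigma_\C$
\end{tabular}

\section{Standard subdivisions}
\label{fans}

Intersecting cones can destroy smoothness. In this section, we check that
smoothness can be restored without losing the other conditions.

\begin{df}
A subdivision of $(\P^1)^n$, smooth or not, is \emph{weakly $r$-standard} if it
has the properties (i) and (ii) of Definition \ref{standard}.
\end{df}

\begin{lem}
\label{criterion}
A subdivision $\Sigma$ of $(\P^1)^n$ is weakly $r$-standard if and only if the
following hold.
\begin{enumerate}
\item[\textup{(a)}] For $1\leq i\leq r$, every cone of $\Sigma$ on which $x_i$
takes a positive value contains $e_i$.
\item[\textup{(b)}] $\eta_n\in\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
A linear function takes a positive value on a cone if and only if it does so on
one of its rays. Hence (i) is equivalent to (a). Passing to a face shows that (b)
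implies (ii).

Suppose that (i) and (ii) hold. A ray of $\Sigma$ in $\eta_n$ other than
$e_1,\ldots,e_r$ lies in $\Cone(e_{r+1},\ldots,e_n)$ by (i), so it is one of
$e_{r+1},\ldots,e_n$ by (ii). Now $\eta_n$ contains an $n$-dimensional cone of
$\Sigma$. The rays of this cone are among $e_1,\ldots,e_n$, so it equals $\eta_n$.
\end{proof}

The next lemma is known \cite[Proposition 2.1]{ParkMS}; we include a direct proof.

\begin{lem}
\label{refine}
Every weakly $r$-standard subdivision is refined by an $r$-standard one.
Moreover, $\Sta_{n,r}^\op$ is filtered.
\end{lem}
\begin{proof}
We use the usual resolution algorithm \cite[\S 2.6]{Fulton}, \cite[\S 11.1]{CLS}.
It first makes a fan simplicial without adding rays. It then makes the fan smooth
by finitely many star subdivisions, each of which adds one ray
\[
w=\lambda_1v_1+\cdots+\lambda_dv_d,\qquad 0<\lambda_j<1,
\]
where $v_1,\ldots,v_d$ are the rays of a cone of the current fan.

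Suppose that the current fan satisfies (i) and (ii). For $i\leq r$, a term of
$x_i(w)=\sum_j\lambda_jx_i(v_j)$ is positive only if $v_j=e_i$.
Hence the integer $x_i(w)$ is less than $1$, and (i) persists.
Also $w\notin\Cone(e_{r+1},\ldots,e_n)$, since otherwise the $v_j$ would be
standard basis vectors and the $\lambda_j$ would be integers.
A simplicial cone that acquires no new ray is not subdivided, so (ii) persists
through every step. This proves the first claim.

For $\Sigma,\Sigma'\in\Sta_{n,r}$, the common refinement
$\{\sigma\cap\sigma':\sigma\in\Sigma,\ \sigma'\in\Sigma'\}$ inherits (a) and (b).
Since $(\P^1)^n\in\Sta_{n,r}$, the second claim follows from the first.
\end{proof}

\section{Resolution of toric Chow groups}
\label{resolution}

The goal of this section is Proposition \ref{complexes}, which resolves the
complex in Theorem \ref{main}. We treat a single fan first and then let the fan
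vary.

\subsection{Piecewise polynomial functions}

Let $\Sigma$ be a smooth complete fan in $\Z^n$. Its Stanley--Reisner ring
$\SR(\Sigma)$ is the polynomial ring over $\Z$ with one variable $X_v$ of degree
$1$ for each ray $v$, modulo the monomials whose rays do not span a cone of
$\Sigma$. We need two classical facts.

\begin{thm}
\label{classical}
Let $\Sigma$ be a smooth complete fan in $\Z^n$.
\begin{enumerate}
\item[\textup{(1)}] The assignment $X_v\mapsto[V(v)]$ defines a surjection of
graded rings $\SR(\Sigma)\to\CH^*(\Sigma)$. Its kernel is generated by the
elements $\sum_v x_i(v)X_v$ for $1\leq i\leq n$.
\item[\textup{(2)}] For every field $k$, the ring $\SR(\Sigma)\otimes k$ is
Cohen--Macaulay of dimension $n$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is \cite[Theorem 10.8]{Danilov}. Part (2) is Reisner's theorem
\cite{Reisner}, applied to the triangulation of the $(n-1)$-sphere defined by
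$\Sigma$; see also \cite[\S\S 5.3--5.4]{BH}.
\end{proof}

\begin{df}
Let $\PP^*(\Sigma)$ be the ring of functions $f\colon\R^n\to\R$ that agree on each
maximal cone $\sigma$ with a polynomial $f_\sigma\in\Z[x_1,\ldots,x_n]$.
It is graded by the degree of homogeneity. For a ray $v$, let $\psi_v$ be the
function that is linear on each cone, equals $1$ at $v$, and vanishes on the other
rays. It lies in $\PP^1(\Sigma)$ because $\Sigma$ is smooth.
If $\eta_n\in\Sigma$, put
\[
J^*(\Sigma):=\{f\in\PP^*(\Sigma):f|_{\eta_n}=0\}.
\]
\end{df}

\begin{lem}[cf.\ \cite{Billera,Brion}]
\label{SR}
The assignment $X_v\mapsto\psi_v$ defines an isomorphism of graded rings
$\SR(\Sigma)\cong\PP^*(\Sigma)$.
\end{lem}
\begin{proof}
A monomial in the $\psi_v$ vanishes if its rays do not span a cone.
By smoothness, the restriction of $f\in\PP^*(\Sigma)$ to a cone $\sigma$ is
uniquely an integral polynomial in the $\psi_v$ with $v\in\sigma$.
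The coefficient of a given monomial is the same for all $\sigma$ containing its
rays, as one sees by restricting to the face that these rays span.
Hence the monomials whose rays span a cone form a basis of $\PP^*(\Sigma)$.
\end{proof}

Since $x_i=\sum_v x_i(v)\psi_v$, we obtain a surjection of graded rings
\[
c\colon\PP^*(\Sigma)\to\CH^*(\Sigma),\qquad\psi_v\mapsto[V(v)],
\]
whose kernel is the ideal $(x_1,\ldots,x_n)$.

\begin{prop}
\label{koszul}
Let $\Sigma$ be a smooth complete fan with $\eta_n\in\Sigma$, and let $q>0$.
Then the sequence
\[
0\to J^0(\Sigma)\otimes\wedge^qM_n\xrightarrow{d}\cdots\xrightarrow{d}
J^{q-1}(\Sigma)\otimes M_n\xrightarrow{d}J^q(\Sigma)
\xrightarrow{c}\CH^q(\Sigma)\to 0
\]
is exact, where
\[
d(f\otimes m_1\wedge\cdots\wedge m_j):=
\sum_{l=1}^j(-1)^{l-1}m_lf\otimes
m_1\wedge\cdots\wedge\widehat{m_l}\wedge\cdots\wedge m_j.
\]
\end{prop}
\begin{proof}
Write $S:=\Z[x_1,\ldots,x_n]$ and $P:=\PP^*(\Sigma)$. For a graded $S$-module $E$,
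let $K(E)$ be the degree $q$ part of the Koszul complex of $x_1,\ldots,x_n$ on
$E$. Its $j$th term is $E^{q-j}\otimes\wedge^jM_n$.
The map $c$ identifies $H_0(K(P))$ with $\CH^q(\Sigma)$.

Let $p$ be a prime. By Theorem \ref{classical} and Lemma \ref{SR}, the ring
$P\otimes\F_p$ is Cohen--Macaulay of dimension $n$, and its quotient by
$x_1,\ldots,x_n$ is the finite ring $\CH^*(\Sigma)\otimes\F_p$.
So $x_1,\ldots,x_n$ is a homogeneous system of parameters of $P\otimes\F_p$, and
therefore a regular sequence. For $j>0$, the universal coefficient theorem gives
\[
H_j(K(P))\otimes\F_p\subset H_j(K(P)\otimes\F_p)=0,
\]
because $K(P)$ consists of finitely generated free abelian groups.
As $p$ is arbitrary, $H_j(K(P))=0$.

Finally, writing $f=f_{\eta_n}+(f-f_{\eta_n})$ shows that $P=S\oplus J^*(\Sigma)$
as graded $S$-modules. The complex $K(S)$ is acyclic since $q>0$.
Hence $K(J^*(\Sigma))\to K(P)$ is a quasi-isomorphism.
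\end{proof}

\subsection{Cubical identities}

We index cubical objects by $n\geq r$. Thus a \emph{cubical group} $A$ is a family
of abelian groups $A_n$ with homomorphisms
\[
\delta_{i,\epsilon}^*\colon A_n\to A_{n-1},\qquad
p_i^*\colon A_{n-1}\to A_n\qquad(r<i\leq n,\ \epsilon=0,1)
\]
such that $\delta_{i,\epsilon}^*p_i^*=\id$ and operators attached to different
coordinates commute up to renumbering. The latter means that for $i<j$,
\begin{align*}
\delta_{i,\epsilon}^*\delta_{j,\epsilon'}^*
&=\delta_{j-1,\epsilon'}^*\delta_{i,\epsilon}^*,
&p_j^*p_i^*&=p_i^*p_{j-1}^*,\\
\delta_{i,\epsilon}^*p_j^*&=p_{j-1}^*\delta_{i,\epsilon}^*,
&\delta_{j,\epsilon}^*p_i^*&=p_i^*\delta_{j-1,\epsilon}^*.
\end{align*}
The subgroups $A_n^\flat:=\bigcap_i\ker\delta_{i,0}^*$ form a chain complex
$A^\flat$ with the differential $\delta^*:=\sum_i(-1)^{i-r}\delta_{i,1}^*$.
The following fact is standard.

\begin{lem}
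\label{exact}
The functor $A\mapsto A^\flat$ is exact.
\end{lem}
\begin{proof}
The endomorphisms $p_i^*\delta_{i,0}^*$ of $A_n$ are commuting idempotents with
kernels $\ker\delta_{i,0}^*$. So $\prod_i(\id-p_i^*\delta_{i,0}^*)$ exhibits
$A_n^\flat$ as a direct summand of $A_n$, naturally in $A$.
\end{proof}

\begin{const}
\label{faces}
Inside the ring of all functions on $\R^n$, form the unions
\[
\PP^*(n,r):=\bigcup_{\Sigma\in\Sta_{n,r}}\PP^*(\Sigma),\qquad
J^*(n,r):=\bigcup_{\Sigma\in\Sta_{n,r}}J^*(\Sigma),
\]
which are filtered by Lemma \ref{refine}. For $r<i\leq n$, $a\in\R^{n-1}$, and
$s\in\R$, write
\[
\iota_i(a,s):=(a_1,\ldots,a_{i-1},s,a_i,\ldots,a_{n-1}).
\]
For $\Sigma\in\Sta_{n,r}$ and $f\in\PP^*(\Sigma)$, put
\begin{align*}
(\delta_{i,1}^*f)(a)&:=f(\iota_i(a,0)),\\
(\delta_{i,0}^*f)(a)&:=g(0),\quad
\text{where $g\in\R[s]$ and $g(s)=f(\iota_i(a,s))$ for $s\gg 0$}.
\end{align*}
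To see that $g$ exists, choose a maximal cone $\sigma\ni e_i$ whose image
$\overline{\sigma}\in D_{i,0}(\Sigma)$ contains $a$.
Then $\iota_i(a,s)\in\sigma$ for $s\gg 0$. This also shows that
\begin{equation}
\label{zeroface}
\delta_{i,0}^*f=f_\sigma|_{x_i=0}\quad\text{on }\overline{\sigma}.
\end{equation}
Hence $\delta_{i,\epsilon}^*f\in\PP^*(D_{i,\epsilon}(\Sigma))$ for both values of
$\epsilon$. The defining formulas do not involve $\Sigma$, so they give maps
$\delta_{i,\epsilon}^*\colon\PP^*(n,r)\to\PP^*(n-1,r)$.

Inserting a factor $\P^1$ in the $i$th place sends $\Sta_{n-1,r}$ to $\Sta_{n,r}$.
Pulling back along the projection that forgets this factor gives maps $p_i^*$, both
on $\PP^*(-,r)$ and on $\CH_\sta^*(-,r)$.
\end{const}

\begin{lem}
\label{cubical}
The maps $\delta_{i,\epsilon}^*$ and $p_i^*$ are homomorphisms of graded rings.
They make $\PP^*(-,r)$ a cubical group, with cubical subgroups $J^*(-,r)$ and
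$M:=(M_n)_{n\geq r}$.
\end{lem}
\begin{proof}
The first claim is read off from the formulas. So are all the cubical identities
except $\delta_{i,0}^*\delta_{j,0}^*=\delta_{j-1,0}^*\delta_{i,0}^*$.
For this one, let $f\in\PP^*(\Sigma)$ with $\Sigma\in\Sta_{n,r}$.
The fan $\Sigma$ is complete and contains $\Cone(e_i,e_j)$, so $\R^{n-2}$ is
covered by the images of the maximal cones $\sigma$ containing $e_i$ and $e_j$.
On such an image, both sides send $f$ to $f_\sigma|_{x_i=x_j=0}$ by
\eqref{zeroface}.

The maps preserve $J^*(-,r)$ because, for $s\geq 0$, we have
$\iota_i(a,s)\in\eta_n$ if and only if $a\in\eta_{n-1}$.
They preserve $M$ because $\delta_{i,0}^*$ and $\delta_{i,1}^*$ both act on a
linear function by setting $x_i=0$, and $p_i^*$ only renumbers the variables.
\end{proof}

\begin{lem}
\label{natural}
The maps $c$ commute with pullback along refinements and with
$\delta_{i,\epsilon}^*$ and $p_i^*$. Hence they define a surjection of cubical
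groups $\PP^q(-,r)\to\CH_\sta^q(-,r)$.
\end{lem}
\begin{proof}
All the maps involved are ring homomorphisms, so by Lemma \ref{SR} it is enough to
consider $f\in\PP^1(\Sigma)$. Then $c(f)$ is the class of the Cartier divisor
$\sum_v f(v)V(v)$. On the affine chart of a maximal cone $\sigma$, this is the
divisor of the character $\chi^{f_\sigma}$.

The toric morphism given by a lattice map $\ell$ pulls $\chi^m$ back to
$\chi^{m\circ\ell}$, so it pulls $c(f)$ back to $c(f\circ\ell)$.
This settles refinements, $\delta_{i,1}^*$, and $p_i^*$.

For $\delta_{i,0}^*$, note that $c(x_i)=0$ and $\delta_{i,0}^*x_i=0$.
After subtracting a multiple of $x_i$, we may therefore assume $f(e_i)=0$.
Then for every maximal cone $\sigma\ni e_i$, the linear function $f_\sigma$ does
not involve $x_i$, and $\chi^{f_\sigma}$ restricts to the character with the same
exponent on $V(e_i)$. By \eqref{zeroface}, these characters are the local equations
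of the divisor attached to $\delta_{i,0}^*f$.
\end{proof}

For $0\leq j\leq q$, let $K_{q,j}$ be the cubical group
\[
K_{q,j}(n):=J^{q-j}(n,r)\otimes\wedge^jM_n,
\]
where the cubical operators act on both factors.

\begin{prop}
\label{complexes}
For $q>0$, there is an exact sequence of chain complexes
\[
0\to K_{q,q}^\flat\to\cdots\to K_{q,1}^\flat\to K_{q,0}^\flat\to
\CH_\sta^{q,\flat}(-,r)\to 0.
\]
\end{prop}
\begin{proof}
For each $n$, take the filtered colimit over $\Sta_{n,r}^\op$ of the sequences in
Proposition \ref{koszul}. The cubical operators commute with $d$ by
Lemma \ref{cubical} and with $c$ by Lemma \ref{natural}.
We obtain an exact sequence of cubical groups, to which Lemma \ref{exact} applies.
\end{proof}

\section{Construction of a homotopy}
\label{homotopy}

In this section, we show that the map $\varphi$ of the introduction gives an extra
degeneracy of the cubical group $J^*(-,r)$.

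\begin{const}
For $a,t\in\R$, put
\[
u(a,t):=\max(a,\min(a+t,0))=
\begin{cases}
a&\text{if $a\geq 0$ or $t\leq 0$},\\
0&\text{if $-t\leq a\leq 0$},\\
a+t&\text{if $a\leq -t\leq 0$}.
\end{cases}
\]
The figure shows the values of $u$ on the $(a,t)$-plane.
\[
\begin{tikzpicture}[scale=0.8]
\draw (-2.2,0)--(2.2,0);
\draw (0,-1.4)--(0,2);
\draw (0,0)--(-2,2);
\draw (2.2,0) node[right] {$e_1$};
\draw (-2.2,0) node[left] {$-e_1$};
\draw (0,2) node[above] {$e_2$};
\draw (0,-1.4) node[below] {$-e_2$};
\draw (-2,2) node[above] {$-e_1+e_2$};
\draw (1.1,1) node {$a$};
\draw (1.1,-0.7) node {$a$};
\draw (-1.1,-0.7) node {$a$};
\draw (-0.5,1.3) node {$0$};
\draw (-1.55,0.5) node {$a+t$};
\end{tikzpicture}
\]
Define $\varphi=\varphi_n\colon\R^{n+1}\to\R^n$ by
\[
\varphi(a_1,\ldots,a_n,t):=(u(a_1,t),\ldots,u(a_n,t)).
\]
For a function $f$ on $\R^n$, put $hf:=f\circ\varphi$.
\end{const}

We first check that $h$ does not lead out of the standard subdivisions.
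A similar fan is built from a linear map in \cite[Lemma 4.2]{ParkMS}, following
\cite{Chen}.

\begin{lem}
\label{defined}
The operator $h$ sends $J^m(n,r)$ to $J^m(n+1,r)$ for every $m\geq 0$.
\end{lem}
\begin{proof}
Cut the cones of $(\P^1)^{n+1}$ lying in the half-space $x_{n+1}\geq 0$ by the
hyperplanes $x_j+x_{n+1}=0$ for $1\leq j\leq n$, and keep the other cones.
No cone inside $x_{n+1}=0$ is subdivided, so the result is a fan $\Gamma$.
On each of its cones, $\varphi$ agrees with an integral linear map.

The fan $\Gamma$ satisfies (b) of Lemma \ref{criterion}, since
$x_j+x_{n+1}\geq 0$ on $\eta_{n+1}$. To check (a), let $i\leq r$, and suppose that
$x_i$ is positive at a point of $\gamma\in\Gamma$.
If $\gamma$ lies in $x_{n+1}\leq 0$, then it is a face of an orthant and contains
$e_i$. Otherwise, $\gamma$ is defined by imposing one of the conditions $\geq 0$,
$=0$, $\leq 0$ on each of the forms $x_j$, $x_{n+1}$, and $x_j+x_{n+1}$.
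The forms $x_i$ and $x_i+x_{n+1}$ are positive both at the given point and at
$e_i$, and all the other forms vanish at $e_i$. So $e_i\in\gamma$ again.

Now let $f\in J^m(\Sigma)$ with $\Sigma\in\Sta_{n,r}$, and put
\[
\Delta:=\{\gamma\cap\varphi^{-1}(\sigma):\gamma\in\Gamma,\ \sigma\in\Sigma\}.
\]
Since $\varphi$ is integral linear on $\gamma$, the set
$\gamma\cap\varphi^{-1}(\sigma)$ is a rational polyhedral cone, and its faces are
obtained by replacing $\gamma$ and $\sigma$ with their faces.
Hence $\Delta$ is a fan subdividing $\Gamma$.
It satisfies (b) because $\varphi(\eta_{n+1})=\eta_n\in\Sigma$.
For (a), suppose that $(a,t)\in\gamma\cap\varphi^{-1}(\sigma)$ has $a_i>0$, where
$i\leq r$. Then $e_i\in\gamma$ by (a) for $\Gamma$.
The $i$th coordinate of $\varphi(a,t)\in\sigma$ is still $a_i$, so
$\varphi(e_i)=e_i\in\sigma$ by (a) for $\Sigma$.
Thus $e_i\in\gamma\cap\varphi^{-1}(\sigma)$.

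By Lemmas \ref{criterion} and \ref{refine}, some $\Sigma'\in\Sta_{n+1,r}$ refines
$\Delta$. On each cone of $\Sigma'$, the map $\varphi$ is integral linear and takes
values in a single cone of $\Sigma$, so $hf\in\PP^m(\Sigma')$.
Finally, $hf$ vanishes on $\eta_{n+1}$ because $f$ vanishes on $\eta_n$.
\end{proof}

\begin{lem}
\label{identities}
For $f\in J^*(n,r)$, we have
\[
\delta_{n+1,1}^*hf=f,\qquad
\delta_{n+1,0}^*hf=0,\qquad
\delta_{i,\epsilon}^*hf=h\delta_{i,\epsilon}^*f
\quad(r<i\leq n,\ \epsilon=0,1).
\]
\end{lem}
\begin{proof}
The first identity holds because $\varphi(a,0)=a$.
For fixed $a$ and $t\gg 0$, the point $\varphi(a,t)$ lies in $\eta_n$, where $f$
vanishes. This gives the second identity.
For $s\geq 0$ we have $u(s,t)=s$, and hence
\[
(hf)(\iota_i(a,s),t)=f\bigl(\iota_i(\varphi_{n-1}(a,t),s)\bigr)
\qquad(a\in\R^{n-1},\ t\in\R).
\]
Fix $a$ and $t$. Setting $s=0$ gives the third identity for $\epsilon=1$.
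For $s\gg 0$ both sides are polynomials in $s$, and comparing their constant terms
gives it for $\epsilon=0$.
\end{proof}

\begin{exm}
Let $n=r=1$ and $f:=\max(-x_1,0)$, so that $c(f)$ is the class of the point
$\infty\in\P_\C^1$. The fan $\Gamma$ is the one in the figure, and $\Gamma_\C$ is
the blow-up of $\P_\C^1\times\P_\C^1$ at $(\infty,0)$.
We have $hf=\psi_{-e_1}$, so $c(hf)$ is the class of the strict transform $C$ of
$\{\infty\}\times\P_\C^1$. As Lemma \ref{identities} predicts, $C$ meets
$D_{2,1}(\Gamma)_\C$ in the point $\infty$ and misses $D_{2,0}(\Gamma)_\C$.

On the other hand, $c(f^2)=0$, while $c(h(f^2))=[C]^2$ has degree $-1$.
So $h$ does not descend to Chow groups, which is why we apply it to a resolution.
\end{exm}

\section{Proof of Theorem \ref{main}}
\label{conclusion}

It remains to combine the homotopy with the resolution. We contract each complex
$K_{q,j}^\flat$ separately, so no compatibility between $h$ and the Koszul
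differential is required.

\begin{prop}
\label{acyclic}
The complex $K_{q,j}^\flat$ is acyclic for all $0\leq j\leq q$.
\end{prop}
\begin{proof}
By Lemma \ref{defined}, we have homomorphisms
\[
H\colon K_{q,j}(n)\to K_{q,j}(n+1),\qquad
f\otimes\omega\mapsto hf\otimes p_{n+1}^*\omega.
\]
Lemma \ref{identities} and the cubical identities for $\wedge^jM$ give
\[
\delta_{n+1,1}^*H=\id,\qquad
\delta_{n+1,0}^*H=0,\qquad
\delta_{i,\epsilon}^*H=H\delta_{i,\epsilon}^*
\quad(r<i\leq n,\ \epsilon=0,1).
\]
So for $z\in K_{q,j}^\flat(n)$, we have $Hz\in K_{q,j}^\flat(n+1)$ and
\[
\delta^*Hz=H\delta^*z+(-1)^{n+1-r}z,
\]
where the first term on the right is absent if $n=r$.
In particular, every cycle is a boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $q=0$, then $\CH_\sta^0(n,r)=\Z$ and every $\delta_{i,0}^*$ is the identity.
Hence the complex is $\Z$, concentrated in degree $0$.

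If $q>0$, split the exact sequence of Proposition \ref{complexes} into short exact
sequences. The quotient of an acyclic complex by an acyclic subcomplex is acyclic.
Working from left to right with Proposition \ref{acyclic}, we conclude that
$\CH_\sta^{q,\flat}(-,r)$ is acyclic.
\end{proof}

\end{document}
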